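\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\usepackage[a4paper, hmargin=2.5cm, vmargin={3cm, 3cm}]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bD}{\mathbb D}
\newcommand{\bC}{\mathbb C}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ti}{\widetilde}
\DeclareMathOperator{\re}{Re}

\title[Half of the roots: an elementary proof]{An elementary proof that a random Littlewood polynomial has about half of its roots in the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

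\begin{document}

\begin{abstract}
We give a short, self-contained proof of Yakir's theorem that a random Littlewood polynomial of degree $n-1$ has, with probability tending to one, between $n/2-n^{9/10}$ and $n/2+n^{9/10}$ roots in the unit disk.
\end{abstract}

\maketitle

\section{Introduction}

Take $n\ge2$ and independent uniform signs $X_0,\ldots,X_{n-1}\in\{-1,1\}$, and form the \emph{random Littlewood polynomial}
\[
P(z):=\sum_{k=0}^{n-1}X_kz^k .
\]
We write $\nu_n(\bD)$ for the number of its roots in the open unit disk $\bD$, counted with multiplicity. Problem~4.15 in Hayman's collection \cite{hayman} asks whether $\nu_n(\bD)=n/2+o(n)$ for all but a vanishing proportion of the choices of signs. Yakir \cite{yakir} answered this by showing that the probability in the following theorem tends to zero.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that
\[
\bP\left(\left|\nu_n(\bD)-\frac n2\right|\ge n^{9/10}\right)\le C\,\frac{(\log n)^4}{n^{1/10}}.
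\]
In particular, $\nu_n(\bD)/n\to1/2$ in probability.
\end{theorem}

More is known by now. Manrique \cite{manrique} carried Yakir's method over to other coefficient laws. Kawada \cite{kawada} proved that $\nu_n(\bD)/n\to1/2$ almost surely, as Erd\H{o}s had asked, and that the variance is of order $n$. He also reports earlier informal arguments for almost sure convergence by Chojecki and by Kwon and Zou, which we know only from his account. Our aim is not a stronger estimate but a simpler proof.

As in \cite{yakir}, Jensen's formula reduces the theorem to the concentration of a logarithmic integral. With $\mu$ the uniform probability measure on $[-\pi,\pi]$ and $\gamma$ Euler's constant, put
\[
\sigma(r)^2:=\sum_{k=0}^{n-1}r^{2k},\qquad
\ti P(re^{i\theta}):=\frac{P(re^{i\theta})}{\sigma(r)},\qquad
Z(r):=\gamma+\int\log|\ti P(re^{i\theta})|^2\dd\mu(\theta).
\]

\begin{lemma}\label{lem:log}
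Uniformly for $|\log r|\le1/n$, we have $\bE\,Z(r)^2=\mathcal O\big((\log n)^4/\sqrt n\big)$.
\end{lemma}

For $r=1$ this recovers the fact, proved in \cite{yakir} following work of Choi and Erd\'elyi \cite{choi_erdelyi}, that the Mahler measure of $P$ divided by $\sqrt n$ tends in probability to $e^{-\gamma/2}$.

Apart from two extra logarithms, Lemma~\ref{lem:log} is the key estimate of \cite{yakir}, and all the difficulty lies there. Yakir derives it from two inputs. One is a four-dimensional Berry--Esseen theorem, applied away from a set of exceptional angles. The other is a small-ball bound, going back to Ibragimov and Zeitouni \cite{ibragimov_zeitouni}, which rests on Esseen's inequality, Tur\'an's lemma and an oscillatory integral estimate. The deep log-integrability theorem of Nazarov, Nishry and Sodin \cite{nns} can replace the second input. Kawada has a different route, which gives the better error $n^{3/4}\sqrt{\log n}$. It counts signed crossings of a curve, uses Talagrand's concentration inequality, and treats the roots on the circle separately.

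We need none of these tools. We write the logarithmic integral in terms of the Laplace transform $\int\exp(-t|\ti P|^2)\dd\mu$. For moderate $t$, one Taylor expansion gives both the mean and the variance of this transform, with no exceptional angles. For large $t$, we resample the first few signs and apply the Cauchy--Schwarz inequality. This replaces $P$ by a polynomial of low degree, for which the required bound is immediate.

The first computation is in the manner of the central limit theorem of Salem and Zygmund \cite{salem_zygmund} and of its quantitative form due to Angst and Poly \cite{angst_poly}. The second combines classical symmetrization with the crudest form of Cartan's lemma. Tao and Vu \cite{tao_vu} also obtain small-ball bounds for random polynomials from a few of the coefficients, in their case a lacunary set.

Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from Lemma~\ref{lem:log}. Section~\ref{sec:log} deduces that lemma from the two estimates on the Laplace transform, and these are proved in Sections~\ref{sec:tail} and~\ref{sec:bulk}.

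\subsection*{Notation}
Both $f\lesssim g$ and $f=\mathcal O(g)$ mean that $|f|\le Cg$ with an absolute constant $C$. Integrals against $\mu$ are over $[-\pi,\pi]$. For a random variable $Y$ we set $\|Y\|:=(\bE|Y|^2)^{1/2}$.

\section{Proof of the main result}\label{sec:main}

This section is Yakir's reduction, written in the variable $s=\log r$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha_1,\ldots,\alpha_{n-1}$ be the roots of $P$. Since the leading coefficient is $\pm1$, Jensen's formula reads
\[
J(s):=\int\log|P(e^{s+i\theta})|\dd\mu(\theta)=\sum_{j=1}^{n-1}\max\{s,\log|\alpha_j|\}.
\]
Thus $J$ is convex, and its left derivative at $0$ is $\nu_n(\bD)$. Taking $\tau:=n^{-11/10}$, we get
\begin{equation}\label{eq:secants}
\frac{J(-\tau)-J(0)}{-\tau}\le\nu_n(\bD)\le\frac{J(\tau)-J(0)}{\tau}.
\end{equation}
Pairing $k$ with $n-1-k$ gives $\sigma(e^s)^2=e^{(n-1)s}\sum_k\cosh((2k-n+1)s)$. As $1\le\cosh x\le e^{x^2/2}$, it follows that
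\[
2J(s)=\log n-\gamma+(n-1)s+\rho(s)+Z(e^s),\qquad 0\le\rho(s)\le n^2s^2/2 .
\]
Let $Z_*$ be the largest of $|Z(e^{-\tau})|$, $|Z(1)|$ and $|Z(e^{\tau})|$. Then \eqref{eq:secants} yields
\[
\left|\nu_n(\bD)-\frac{n-1}2\right|\le\frac{n^2\tau}4+\frac{Z_*}{\tau}.
\]
If $Z_*\le n^{-1/5}/4$, the right-hand side is at most $n^{9/10}/2$, and so $|\nu_n(\bD)-n/2|<n^{9/10}$. By Chebyshev's inequality and Lemma~\ref{lem:log},
\[
\bP\big(Z_*>n^{-1/5}/4\big)\lesssim n^{2/5}\,\frac{(\log n)^4}{\sqrt n}=\frac{(\log n)^4}{n^{1/10}}. \qedhere
\]
\end{proof}

\begin{remark*}
The number of roots in the closed disk is the right derivative of $J$ at $0$. It also satisfies \eqref{eq:secants}, so the theorem holds for the closed disk as well.
\end{remark*}

\section{Concentration of the logarithmic integral}\label{sec:log}

From now on we fix $r$ with $|\log r|\le1/n$ and write $\sigma=\sigma(r)$. Then $r\ge1/2$ and $e^{-2}\le r^{2k}\le e^2$ for $0\le k<n$, so that $n\lesssim\sigma^2\lesssim n$. Define
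\[
L(t):=\int\exp\big(-t|\ti P(re^{i\theta})|^2\big)\dd\mu(\theta),\qquad t\ge0 .
\]
This random function is positive and decreasing, with $L(0)=1$. Our first estimate handles the singularity of the logarithm.

\begin{proposition}\label{prop:tail}
For integers $m\ge1$ let $t_m:=\sigma^2e^{3m^2}$. Then $\bE L(t_m)\lesssim2^{-m/2}$.
\end{proposition}

The second compares $L(t)$ with $1/(1+t)$, the Laplace transform of the exponential law.

\begin{lemma}\label{lem:bulk}
For all $s,t\ge0$,
\[
\bE\big[L(s)L(t)\big]=\frac1{(1+s)(1+t)}+\mathcal O\left(\frac{(s+t)^2}{n}\right).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:log}]
Put $\Delta(t):=(1+t)^{-1}-L(t)$. Expanding $\Delta(t)^2$ and using Lemma~\ref{lem:bulk} with $s=0$ and with $s=t$, we find
\begin{equation}\label{eq:delta}
\|\Delta(t)\|\lesssim t/\sqrt n .
\end{equation}
Recall the classical integrals
\[
\log x=\int_0^\infty\big(e^{-t}-e^{-tx}\big)\frac{\dd t}t\quad(x>0),\qquad
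\gamma=\int_0^\infty\Big(\frac1{1+t}-e^{-t}\Big)\frac{\dd t}t .
\]
Substitute $x=|\ti P(re^{i\theta})|^2$ and integrate in $\theta$. Fubini's theorem applies, because the first integrand has constant sign in $t$ and $\log|P|$ is integrable on the circle. The result is
\[
Z(r)=\int_0^\infty\Delta(t)\,\frac{\dd t}t .
\]
Let $T:=n^{1/4}$. We apply Minkowski's inequality, using \eqref{eq:delta} for $t\le T$ and $|\Delta(t)|\le t^{-1}+L(t)$ for $t>T$, and obtain
\begin{equation}\label{eq:split}
\|Z(r)\|\lesssim n^{-1/4}+\int_T^\infty\|L(t)\|\,\frac{\dd t}t .
\end{equation}
By \eqref{eq:delta} again, $\|L(T)\|\le T^{-1}+\|\Delta(T)\|\lesssim n^{-1/4}$. Since $L^2\le L$, Proposition~\ref{prop:tail} gives $\|L(t_m)\|\lesssim2^{-m/4}$. Choose $M:=\lceil2\log n\rceil$, so that $t_M\ge T$ and $2^{-M/4}\le n^{-1/3}$. As $L$ is decreasing,
\begin{align*}
\int_T^\infty\|L(t)\|\,\frac{\dd t}t
&\le\|L(T)\|\log t_M+\sum_{m\ge M}\|L(t_m)\|\log\frac{t_{m+1}}{t_m}\\
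&\lesssim n^{-1/4}(\log n)^2+\sum_{m\ge M}m\,2^{-m/4}\lesssim n^{-1/4}(\log n)^2 .
\end{align*}
Together with \eqref{eq:split}, this proves the lemma.
\end{proof}

\section{Proof of Proposition~\ref{prop:tail}}\label{sec:tail}

\begin{proof}
Write $z=re^{i\theta}$, $u:=e^{3m^2}$ and $W(\theta):=\exp(-u|P(z)|^2)$, so that $L(t_m)=\int W\dd\mu$. Every polynomial $Q$ with leading coefficient $\pm1$ and degree at most $m$ satisfies
\begin{equation}\label{eq:low}
\int\exp\big(-u|Q(z)|^2\big)\dd\mu(\theta)\lesssim2^{-m}.
\end{equation}
Indeed, the angles for which $z$ is within $e^{-m}$ of a root of $Q$ have measure $\mathcal O(me^{-m})$. At all other angles $|Q(z)|\ge e^{-m^2}$, and the integrand is at most $\exp(-e^{m^2})\le e^{-m}$.

If $m\ge n$, apply \eqref{eq:low} to $P$ itself. If $m<n$, let $P_1$ be obtained from $P$ by replacing $X_0,\ldots,X_{m-1}$ with new independent signs, and put $W_1(\theta):=\exp(-u|P_1(z)|^2)$. The polynomial
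\[
Q:=(P-P_1)/2
\]
is identically zero with probability $2^{-m}$. Otherwise it has degree less than $m$ and leading coefficient $\pm1$.

For fixed $\theta$, the variables $W$ and $W_1$ are independent and identically distributed given $X_m,\ldots,X_{n-1}$. Also $|P|^2+|P_1|^2\ge|Q|^2$. Hence
\[
(\bE W)^2\le\bE\big[\bE[W\mid X_m,\ldots,X_{n-1}]^2\big]=\bE[WW_1]\le\bE\exp\big(-u|Q(z)|^2\big).
\]
Integrating in $\theta$, and using Cauchy--Schwarz and \eqref{eq:low}, we conclude that
\[
\big(\bE L(t_m)\big)^2\le\int(\bE W)^2\dd\mu\le\bE\int\exp\big(-u|Q(z)|^2\big)\dd\mu\lesssim\bP(Q\equiv0)+2^{-m}\lesssim2^{-m}. \qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:bulk}}\label{sec:bulk}

\begin{proof}
Let $a_k:=r^k/\sigma$, so that $\sum_ka_k^2=1$ and $a_k^2\lesssim1/n$. To avoid the frequency zero, we use
\[
|\ti P(re^{i\theta})|=\Big|\sum_{k=0}^{n-1}X_ka_ke^{i(k+1)\theta}\Big| .
\]
Write $\langle\,\cdot\,\rangle$ for the average over $(\theta,\phi)$ with respect to $\mu\times\mu$. Let $\xi,\eta$ be independent rotation-invariant complex Gaussian variables with $\bE|\xi|^2=s$ and $\bE|\eta|^2=t$. For $w\in\bC$ we have $e^{-s|w|^2}=\bE_\xi\,e^{2i\re(\xi w)}$, and likewise for $t$ and $\eta$. Inserting this into $L(s)L(t)$ and averaging over the signs gives
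\begin{equation}\label{eq:product}
\bE\big[L(s)L(t)\big]=\bE_{\xi,\eta}\Big\langle\prod_{k=0}^{n-1}\cos y_k\Big\rangle,
\qquad y_k:=2a_k\re\big(\xi e^{i(k+1)\theta}+\eta e^{i(k+1)\phi}\big).
\end{equation}

Fix $\xi$ and $\eta$, and set $v:=|\xi|^2+|\eta|^2$ and $V:=\frac12\sum_ky_k^2$. Note that $y_k^2\lesssim v/n$. For every real $y$, the numbers $\cos y$ and $e^{-y^2/2}$ lie in $[-1,1]$ and differ by $\mathcal O(y^4)$. Replacing the factors one at a time, we get
\begin{equation}\label{eq:cos}
\prod_k\cos y_k=e^{-V}+\mathcal O(v^2/n).
\end{equation}
On expanding the square, $\frac12y_k^2-a_k^2v$ is seen to be a linear combination of the exponentials $e^{i(j\theta+l\phi)}$ with $|j|+|l|=2(k+1)$. These $n$ functions therefore have average zero and are mutually orthogonal. Each is $\mathcal O(v/n)$, and their sum is $V-v$. Hence
\[
\langle V-v\rangle=0,\qquad\langle(V-v)^2\rangle\lesssim v^2/n .
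\]
Since $V,v\ge0$, Taylor's formula gives $e^{-V}=e^{-v}-e^{-v}(V-v)+\mathcal O((V-v)^2)$. Averaging this and using \eqref{eq:cos}, we arrive at
\[
\Big\langle\prod_k\cos y_k\Big\rangle=e^{-v}+\mathcal O(v^2/n).
\]
Finally, $|\xi|^2$ and $|\eta|^2$ are independent exponential variables with means $s$ and $t$. Thus $\bE e^{-v}=(1+s)^{-1}(1+t)^{-1}$ and $\bE v^2\le2(s+t)^2$, and the lemma follows from \eqref{eq:product}.
\end{proof}

\end{document}
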